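# The entropy function of Kronecker moduli has a corner at every rational slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euler characteristic of the moduli space of stable $m$-Kronecker modules of coprime dimension $(d,e)$ grows like $\exp(dF(e/d))$. The existence and continuity of $F$ were conjectured by Douglas and recently proved by Okada. We determine $F$ for all $m\ge3$ and all slopes, by means of two exact equations, whose solution we compare with $F$ using Weist's gluing of stable modules. We show that $F$ is locally Lipschitz, is differentiable exactly at the irrational slopes, and is neither convex nor concave on any interval.

## 1. Introduction

Fix $m\ge 3$. For a primitive vector $\alpha\in\mathbb N^2$, let $M_\alpha$ be the moduli space of stable representations of the quiver with $m$ arrows from vertex 1 to vertex 2. Put $J=\{r: r^2-mr+1<0\}$.

**Theorem (Okada [O, Theorem 1.1]).** *There is a continuous function $F:J\to(0,\infty)$ such that $\alpha_1^{-1}\log\chi(M_\alpha)\to F(r)$ whenever $\alpha$ is primitive, $\alpha_1\to\infty$ and $\alpha_2/\alpha_1\to r\in J$.*

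We address the problem of finding $F$, raised in [W2] and [CS]. The best previous results are as follows.

- Weist [W2] computed $F(1)$, proved lower bounds, and proposed that $F$ is a constant multiple of $\sqrt{r(m-r)-1}$.
- Córdova and Shao [CS] computed $F$ at integers by a saddle point method, subject to a numerically supported claim. Their values contradict the proposed formula. They observed that $e^{F(r)}$ is algebraic in their examples, and conjectured a power-law correction to the exponential growth.
- Mainiero [M] conjectured an algebraic equation for $m=3$ and the ray through $(3,2)$. He derived asymptotics under the assumption of algebraicity.
- Algebraicity of Donaldson–Thomas series along a ray has been announced by Kontsevich and Soibelman (see [M] and [KS, §1.1]). I claim no priority for that principle.

To my knowledge, no regularity of $F$ beyond continuity was known.

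For real $r>0$, consider series $P,Q,R,S\in\mathbb Z[[u,v]]$ with constant term 1 such that

$$PR=1+uQ^m,\qquad QS=1+vP^m. \tag{1}$$

We require that the nonconstant monomials $u^av^b$ of $P,S$ have $b<ra$, and that those of $Q,R$ have $b\ge ra$. These conditions determine the four series degree by degree. Put $U=uQ^m$ and $V=vP^m$.

**Theorem A.** *Let $r\in J$.*

1. *The series have nonnegative coefficients. They converge at $u,v>0$ if and only if $uv^r\le e^{-F(r)}$.*
2. *This region contains exactly one point $(u_r,v_r)$ at which both $U$ and $V$ are stationary along the curve $uv^r=\mathrm{const}$. At that point, $F(r)=-\log u_r-r\log v_r$.*
3. *If $r=e/d$ in lowest terms, the substitution $u=Tz^{-e}$, $v=z^d$ turns (1) into $m(d+e)+2$ polynomial equations for as many series in $T$. These series are algebraic over $\mathbb Q(T)$, and $e^{F(r)}$ is an algebraic number.*

For primitive $\gamma=(d,e)$, let $f_\gamma(t)=1+\chi(M_\gamma)t+\cdots$ be the series such that $f_\gamma(u^dv^e)^d$ is the part of $R$, for $r=e/d$, supported on $\mathbb N\gamma$.

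**Theorem B.** *The function $F$ is locally Lipschitz on $J$ and has one-sided derivatives everywhere, with $F'(r-)=-\log v_r$. It is differentiable at every irrational point. At every rational point $r=e/d\in J$,*

$$F'(r+)-F'(r-)=md\,\log f_\gamma\big(e^{-dF(r)}\big)>0 .$$

*There is no interval on which $F$ is convex, and none on which it is concave.*

In particular, for every $m\ge3$, no differentiable formula describes $F$ on any interval.

**Theorem C.** *Let $\gamma=(d,e)$ be primitive with $e/d\in J$, and let $|e\beta_1-d\beta_2|=1$. There is a rational number $E<-2$ such that, as $n\to\infty$,*

$$\chi(M_{\beta+n\gamma})\asymp n^{E}\exp\big(ndF(e/d)\big).$$

Theorem C proves the Córdova–Shao power-law conjecture at all rational slopes for these offsets $\beta$. I do not treat other offsets, and I do not prove the expected value $E=-5/2$.

**Method.** Weist [W1] constructs stable tree modules by gluing pieces at marked vertices. The dimension vector of each piece lies a bounded distance from a fixed ray. The identities (1) come from counting marked modules in a torsion pair, whose dimension vectors have the same property. In §4 we use Weist's gluing step, in families, to compare the solution of (1) with $F$. The remaining ingredient is that $(\log u,\log v)\mapsto(\log U,\log V)$ preserves area and has convex components.

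The counting formalism of §2 is Reineke's [R1, R2], and its use with torsion pairs follows Nagao [N]. The equations (1) are a form of the rank two cluster exchange relations.

## 2. The two equations

The Euler form is $\langle\alpha,\beta\rangle=\alpha_1\beta_1+\alpha_2\beta_2-m\alpha_1\beta_2$. The *slope* of $\alpha$ is $\alpha_2/\alpha_1\in[0,\infty]$. A module is semistable if no nonzero submodule has smaller slope.

We use the following facts [K, R1]. Suppose a quiver is acyclic and no proper nonzero subdimension vector has the same slope as the given one. Then the moduli space is smooth, projective and fine. Its odd cohomology vanishes, and its number of $\mathbb F_q$-points is $\sum_i b_{2i}q^i$.

A *cut* $c$ divides the rational slopes into a lower set and an upper set. The cut $r^-$ has lower set $\{\text{slopes}<r\}$, and $r^+$ has lower set $\{\text{slopes}\le r\}$. We call both *cuts at $r$*; they coincide when $r$ is irrational.

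Let $\mathcal T$ (respectively $\mathcal F$) consist of the modules whose Harder–Narasimhan slopes all lie in the lower (respectively upper) set. Every module has a unique submodule in $\mathcal T$ with quotient in $\mathcal F$, its *torsion part*.

Work with formal series over $\mathbb Q(q)$, multiplied by $x^\alpha x^\beta=q^{-\langle\beta,\alpha\rangle}x^{\alpha+\beta}$. Put $u=x^{(1,0)}$, $v=x^{(0,1)}$ and $D_ix^\alpha=q^{\alpha_i}x^\alpha$. For every series $B$,

$$Bu=uD_2^m(B),\qquad vB=D_1^m(B)v. \tag{2}$$

For a class $\mathcal C$ of modules, set $A_{\mathcal C}=\sum_{X\in\mathcal C}x^{\dim X}/|\mathrm{Aut}X|$, summed over isomorphism classes over $\mathbb F_q$. For the classes used here, the coefficients are rational in $q$. Products count extensions, with the submodule on the left [R1]. Thus the series of all modules is

$$A=A_{\mathcal T}A_{\mathcal F}=E_2E_1,$$

where $E_i$ counts modules supported at vertex $i$. A vector is either zero or spans a line, so $D_1E_1=E_1(1+u)$ and $D_2E_2=(1+v)E_2$. Define

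$$Z_i^{\mathcal F}=D_i(A_{\mathcal F})A_{\mathcal F}^{-1},\qquad Z_i^{\mathcal T}=A_{\mathcal T}^{-1}D_i(A_{\mathcal T}).$$

**Lemma 1.** *For a cut at $r>0$, these series have coefficients in $\mathbb N[q]$. Their values at $q=1$,*

$$P=Z_1^{\mathcal T},\quad Q=Z_2^{\mathcal F},\quad R=Z_1^{\mathcal F},\quad S=Z_2^{\mathcal T},$$

*satisfy (1).*

*Proof.* The series $D_iA_{\mathcal F}$ counts pairs $(X,x)$ with $X\in\mathcal F$ and $x\in X_i$. Let $X'$ be the preimage in $X$ of the torsion part of $X/\langle x\rangle$. It is the unique submodule containing $x$ with $X'/\langle x\rangle\in\mathcal T$ and $X/X'\in\mathcal F$. Hence $Z_i^{\mathcal F}$ counts the pairs with $X\in\mathcal F$ and $X/\langle x\rangle\in\mathcal T$.

Fix $\alpha=\dim X$. Choose a rational linear form $\theta$ that, on nonzero vectors $\le\alpha$, is positive for lower slopes and negative for upper slopes. Add a vertex of dimension 1 and weight $-\theta(\alpha)$, with one arrow to $i$. The two conditions on $(X,x)$ say exactly that every proper nonzero subrepresentation has negative weight. So these pairs form a smooth projective quiver moduli space, and their number lies in $\mathbb N[q]$.

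Dually, $Z_i^{\mathcal T}$ counts pairs $(X,\varphi)$ with $X\in\mathcal T$ and $\varphi\in X_i^*$ such that the largest submodule killed by $\varphi$ lies in $\mathcal F$. The same argument applies to these.

Finally, $Z_i^{\mathcal T}Z_i^{\mathcal F}=A_{\mathcal T}^{-1}D_i(A)A_{\mathcal F}^{-1}$. This equals $1+A_{\mathcal F}uA_{\mathcal F}^{-1}$ for $i=1$ and $1+A_{\mathcal T}^{-1}vA_{\mathcal T}$ for $i=2$. By (2) and telescoping, at $q=1$ we have

$$A_{\mathcal F}uA_{\mathcal F}^{-1}=uQ^m,\qquad A_{\mathcal T}^{-1}vA_{\mathcal T}=vP^m. \tag{3}$$

This proves (1). ∎

The series of §1 are those of the cut $r^-$. Positivity and (1) give the coefficientwise bounds

$$1+u\le P\le 1+uQ^m,\qquad 1+v\le Q\le1+vP^m, \tag{4}$$

together with $R\le1+uQ^m$ and $S\le1+vP^m$. Consequently $\alpha_2-r\alpha_1$ lies in $[-r,0]$ on the support of $P$ and in $[0,1]$ on the support of $Q$. It is also bounded on the supports of $R$ and $S$.

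**Crossing a slope.** Let $A_\gamma$ count the semistable modules with dimension in $\mathbb N\gamma$, and let $Dx^{k\gamma}=q^kx^{k\gamma}$. For the cut $(e/d)^-$, the parts of $Z_1^{\mathcal F}$ and $Z_2^{\mathcal F}$ on $\mathbb N\gamma$ are $D^d(A_\gamma)/A_\gamma$ and $D^e(A_\gamma)/A_\gamma$.

Taking logarithms shows that $(q-1)\log A_\gamma$ is regular at $q=1$. Therefore $D^n(A_\gamma)/A_\gamma$ specializes to $f_\gamma(t)^n$ for every $n$, where $t=u^dv^e$. Both $f_\gamma^d$ and $f_\gamma^e$ have nonnegative coefficients. For the cut $(e/d)^+$, the part of $P$ on $\mathbb N\gamma$ is $f_\gamma^d$.

Passing from $r^-$ to $r^+$, with $r=e/d$, moves the factor $A_\gamma$ from $A_{\mathcal F}$ to $A_{\mathcal T}$. By (2) and (3),

$$(U,V)_{r^-}(u,v)=(U,V)_{r^+}\big(uf_\gamma(t)^{me},\,vf_\gamma(t)^{-md}\big). \tag{5}$$

Any two cuts are related by the ordered composite of these substitutions. Only finitely many of them matter in each degree.

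Each substitution preserves $d\log u\wedge d\log v$. At the cut $0^-$ we have $(U,V)=(u(1+v)^m,v)$. Hence, for every cut,

$$d\log U\wedge d\log V=d\log u\wedge d\log v. \tag{6}$$

## 3. The boundary of convergence

For a cut $c$ at $r\in J$, use the coordinates $\tau=\log u+r\log v$ and $s=\log v$. Put

$$\Phi_c=(\xi,\eta)=(\log U,\log V)=(\tau-rs+m\log Q,\ s+m\log P).$$

The monomial $x^\alpha$ becomes $\exp(\alpha_1\tau+(\alpha_2-r\alpha_1)s)$. The exponents of $e^s$ are bounded, which gives the following principle.

> **(∗)** A bounded change of real $s$ changes each of $P,Q,R,S$, each of their $\tau$-derivatives, and each of their $\tau$-increments by a bounded factor. The corresponding upper bounds hold for complex $s$.

By (4), the four series converge for $\tau<\tau^*(c)$, where $\tau^*(c)$ is the common abscissa of convergence of $P$ and $Q$. In this range $\xi$ and $\eta$ are strictly convex in $s$, and

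$$\xi_\tau\ge1,\qquad\eta_\tau\ge0,\qquad -r\le\xi_s\le m-r,\qquad 1-mr\le\eta_s\le1 .$$

Equation (6) reads

$$\xi_\tau\eta_s-\eta_\tau\xi_s=1. \tag{7}$$

Constants below are uniform for $r$ in a compact subset of $J$. Note that $1/m<r<m$.

Induction on the degree in (4) gives $P,Q\le2$ at $u=v=2^{-m}$. So $\tau_0=-m(m+1)\log2$ is less than $\tau^*$, and

$$\xi(\tau_0,s)=\max(-rs,(m-r)s)+O(1),\qquad \eta(\tau_0,s)=\max(s,(1-mr)s)+O(1). \tag{8}$$

Let $\mu(\tau)=\min_s\xi(\tau,s)$, which is strictly increasing. For $y\ge\mu(\tau)$, let $s_-\le s_+$ be the solutions of $\xi(\tau,s)=y$. Put

$$G(\tau,y)=\eta(\tau,s_+)-\eta(\tau,s_-).$$

Then $G(\tau,\mu(\tau))=0$. For $y>\mu(\tau)$, equation (7) gives

$$G_\tau=-\frac1{|\xi_s(\tau,s_+)|}-\frac1{|\xi_s(\tau,s_-)|}<0. \tag{9}$$

**Lemma 2.** *We have $\tau^*\le C$, and $P,Q,R,S\le C$ at $(\tau^*,0)$. For $\tau_0\le\tau\le\tau^*$, the minimizers of $\xi(\tau,\cdot)$ and of $(\xi+\eta)(\tau,\cdot)$ are uniformly bounded.*

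*Proof.* By (9), $G(\tau_0,\mu(\tau))\ge0$ for $\tau_0\le\tau<\tau^*$. By (8), for large $y$,

$$G(\tau_0,y)=\frac{m(r^2-mr+1)}{r(m-r)}\,y+O(1). \tag{10}$$

The coefficient of $y$ is negative, so $\mu(\tau)\le C$.

Since $\xi(\tau,\cdot)\ge\xi(\tau_0,\cdot)$, equation (8) bounds the minimizer of $\xi$. At that point $\tau+m\log Q\le C$, which bounds both $\tau$ and $Q$. The remaining assertions follow from (∗), (1), (8) and monotone convergence. ∎

Call $(\tau,s)$ a *cusp* if $\xi_s=\eta_s=0$ there. By (7), there is no cusp with $\tau<\tau^*$. By strict convexity, there is at most one with $\tau=\tau^*$.

**Proposition 3.** *Let $r=e/d\in J$. The series in Theorem A(3) are algebraic. The cuts $r^-$ and $r^+$ have the same $\tau^*$, and each has a cusp.*

*Proof.* Take the cut $r^-$, and put $T=e^\tau$, $z=e^{s/d}$. The series have the form

$$P=1+\sum_{j=1}^{e}P_jz^{-j},\quad Q=\sum_{j=0}^dQ_jz^j,\quad R=\sum_{j=0}^{md-e}R_jz^j,\quad S=1+\sum_{j=1}^{me-d}S_jz^{-j},$$

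with coefficients in $\mathbb N[[T]]$. Comparing powers of $z$ in (1) gives a square system of size $m(d+e)+2$.

At $T=0$ we have $P=R=S=1$ and $Q=1+z^d$. The linearized system there is

$$\delta P+\delta R=0,\qquad \delta Q+(1+z^d)\delta S=mz^d\delta P.$$

The first equation forces $\delta P=\delta R=0$. The lowest power of $z$ in the second then forces $\delta S=0$, and so $\delta Q=0$. The system is therefore étale at this point, and its solution is algebraic over $\mathbb Q(T)$.

Next we show that $\xi_\tau+\eta_\tau$ is unbounded as $\tau\uparrow\tau^*$. Suppose it is bounded. By positivity and (1), all the coefficients $P_j,Q_j,R_j,S_j$ then have bounded derivative. By Pringsheim's theorem, one of them is singular at $\tau^*$.

Expand the coefficients as Puiseux series in $\Delta=\tau^*-\tau$. Let $\kappa$ be the least nonintegral exponent that occurs, so $\kappa>1$. Write $\delta$ for the coefficient of $\Delta^\kappa$. The coefficient of $\Delta^{\kappa-1}$ in (7) gives $\delta\xi\,\eta_s=\delta\eta\,\xi_s$ at $\tau^*$. Thus

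$$\nu=\delta\xi/\xi_s=\delta\eta/\eta_s$$

is a rational function of $z$. We show that it vanishes.

Consider the entire functions of $s$

$$B_0=v^{-1/m}R,\quad B_1=u^{1/m}Q,\quad B_2=v^{1/m}P,\quad B_3=u^{-1/m}S.$$

They satisfy $B_0B_2=1+B_1^m$ and $B_1B_3=1+B_2^m$. We have $\delta B_i=\nu\,\partial_sB_i$ for $i=1,2$, and the two relations then give the same identity for $i=0,3$.

Write $\{B,B'\}=B_\tau B'_s-B_sB'_\tau$. Equation (7) gives

$$\{B_0,B_2\}=B_1^m/m,\qquad\{B_1,B_3\}=B_2^m/m.$$

These identities persist at $\tau^*$ for all complex $s$, because the $\tau$-derivatives are finite there. If all four $\partial_sB_i$ vanished at one point, then $B_1=B_2=0$ at that point, contradicting $B_0B_2=1+B_1^m$. So $\nu$ has no pole in $\mathbb C^*$.

As $z\to0$, $\delta\xi=m\,\delta Q/Q$ stays bounded and $\xi_s\to-r$. As $z\to\infty$, $\delta\eta=m\,\delta P/P\to0$ and $\eta_s\to1$. Hence $\nu=0$ and every $\delta B_i=0$. This contradicts the choice of $\kappa$.

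At the minimizer of $(\xi+\eta)(\tau,\cdot)$, equation (7) becomes

$$\eta_s=-\xi_s=(\xi_\tau+\eta_\tau)^{-1}>0. \tag{11}$$

Letting $\tau\uparrow\tau^*$ and using (∗) produces a cusp.

Finally, put $\ell_\gamma(\tau)=md\log f_\gamma(e^{d\tau})$. Equation (5) says

$$\Phi_{r^-}(\tau,s)=\Phi_{r^+}(\tau,s-\ell_\gamma(\tau)). \tag{12}$$

So the $z$-coefficients of $(U,V)$ for the two cuts differ by integer powers of $f_\gamma$. The function $f_\gamma$ is positive and analytic on the open real interval of convergence of either cut. By Pringsheim's theorem, the two abscissae agree. Equation (12) then carries the cusp of $r^-$ to a cusp of $r^+$. ∎

## 4. Weist's gluing in families

**Lemma 4.** *Let $\alpha$ be primitive, and let $Y$ be a module with $Y_1\ne0$. Suppose every nonzero map from a module in $M_\alpha$ to $Y$ is surjective. Let $H$ be the variety of such maps, up to isomorphism of the source. Then*

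$$\chi(H)\le\alpha_1\chi(M_\alpha).$$

*The same holds for maps from $Y$, if all nonzero ones are injective.*

*Proof.* The two cases are dual, so we treat the first. Let $\mathcal E$ be the universal module on $M_\alpha$. Then $H$ is closed in $\mathbb P(\bigoplus_i\mathrm{Hom}(\mathcal E_i,Y_i))$, so it is projective.

Fix surjections $\mathbb C^{\alpha_i}\to Y_i$, and let $\Gamma$ be their stabilizer. The module structures that make them a homomorphism form an affine space $\mathbb A$. The variety $H$ is the free quotient by $\Gamma$ of the open stable locus $\mathbb A^{st}$. In particular $H$ is smooth.

Consider the exact sequence in rational cohomology

$$H^j_\Gamma(\mathbb A)\to H^j(H)\to H^{j+1}_\Gamma(\mathbb A,\mathbb A^{st}).$$

The middle term is pure of weight $j$, and the last term has weights at least $j+1$ [D]. So $H^*(B\Gamma)$ surjects onto $H^*(H)$.

Hence $H^*(H)$ is generated by the Chern classes of the kernels of $\mathcal E_i(-1)\to Y_i$. It is therefore generated over $H^*(M_\alpha)$ by $c_1(\mathcal O(1))$. This class satisfies a monic equation of degree $\alpha_1$, because $\mathcal E_1(-1)$ has a trivial quotient bundle and so has zero top Chern class. Thus $\dim H^*(H)\le\alpha_1\dim H^*(M_\alpha)=\alpha_1\chi(M_\alpha)$. ∎

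By [W1], every primitive vector with slope in $J$ is the dimension vector of a stable tree module. Such a module is given by $0/1$ matrices, and it stays stable in all but finitely many characteristics.

**Lemma 5.** *Let $\gamma=(d,e)$ be primitive and put $\theta(\alpha)=e\alpha_1-d\alpha_2$. Suppose $\theta(\beta)=1$ and both $\beta$ and $\gamma$ have slope in $J$. Put $n=-\langle\beta,\gamma\rangle$. Then*

$$[t^k]f_\gamma^{\,n}\le(\beta_1+kd)\,\chi(M_{\beta+k\gamma}), \tag{13}$$

$$n\,\chi(M_\beta)\le(\beta_1+d)\,\chi(M_{\beta+\gamma}). \tag{14}$$

*Proof.* Use the cut $(e/d)^-$. A module with $\theta=1$ is stable if and only if it lies in $\mathcal T$. Equivalently, all its proper submodules have $\theta\le0$.

Let $Y$ be stable of dimension $\beta$ and $X$ semistable of dimension $k\gamma$. Then $\mathrm{Hom}(Y,X)=0$. So $\mathrm{Ext}^1(Y,-)$ is exact on such modules $X$, and $\dim\mathrm{Ext}^1(Y,X)=nk$.

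Consider an extension $0\to X\to W\to Y\to0$ with class $\epsilon$. A submodule of $W$ with $\theta\ge1$ must map onto $Y$ and meet $X$ in a submodule with $\theta=0$. Hence $W$ is stable exactly when $\epsilon$ comes from no proper submodule $X'\subset X$ with $\theta(X')=0$. Call such a class *generating*.

For (13), fix $Y$ to be a stable tree module. For $W\in M_{\beta+k\gamma}$, a nonzero map $W\to Y$ has image with $\theta\ge1$. It is therefore surjective, and its kernel is semistable. So the variety $H_k$ of Lemma 4 parametrizes the pairs $(X,\epsilon)$ with $\epsilon$ generating. These pairs have no automorphisms.

By exactness, every class $\epsilon$ comes from a unique minimal $X'$. Thus

$$D^nA_\gamma=\Big(\sum_k|H_k(\mathbb F_q)|\,x^{k\gamma}\Big)A_\gamma .$$

The number $|H_k(\mathbb F_q)|$ is an integer-valued rational function of $q$, hence a polynomial. Its value at $q=1$ is $\chi(H_k)$ [Ka]. So $\chi(H_k)=[t^k]f_\gamma^n$, and Lemma 4 gives (13).

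For (14), fix instead a stable $X$ of dimension $\gamma$. For $W\in M_{\beta+\gamma}$, a nonzero map $X\to W$ has proper image, which has $\theta\le0$. The map is therefore injective, and its cokernel is stable. So the variety of Lemma 4 maps to $M_\beta$ with fibres $\mathbb P\,\mathrm{Ext}^1(Y,X)$. Its Euler characteristic is $n\chi(M_\beta)$. ∎

**Proposition 6.** *For rational $r=e/d\in J$, we have $\tau^*(r^\pm)=-F(r)$.*

*Proof.* Take the cut $r^-$ and $\theta$ as above. If $\theta(\alpha)=1$, the pairs counted by $P$ consist of a stable module and a nonzero functional. Therefore

$$P_1(T)=\sum_{\theta(\alpha)=1}\alpha_1\chi(M_\alpha)T^{\alpha_1}. \tag{15}$$

Okada's theorem now gives $\tau^*\le-F(r)$.

For the converse, let $\gamma'=(d',e')$ range over the primitive vectors with $1\le\theta(\gamma')\le me$. Their slopes tend to $r$ as $d'\to\infty$. Put $g_k=[t^k]f_{\gamma'}^{d'}$. We claim that for each $\varepsilon>0$,

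$$g_k\le C_\varepsilon\exp\big(kd'(F(r)+\varepsilon)\big)\qquad(k\le me). \tag{16}$$

It suffices to treat large $d'$. Choose $0\le\beta'\le\gamma'$ with $e'\beta'_1-d'\beta'_2=1$. Up to duality, this is Weist's starting vector. Put $\beta=\beta'+L\gamma'$.

Since $r\in J$, we have $-\langle\gamma',\gamma'\rangle\ge cd'^2$. So a fixed large $L$ gives $n=-\langle\beta,\gamma'\rangle\ge2d'e'$. For $l\le e'$, the integer $n-ld'\ge d'e'$ is a nonnegative integer combination of $d'$ and $e'$. Hence $g_k^l\le[t^{kl}]f_{\gamma'}^n$. For fixed $l$, inequality (13) and Okada's theorem give

$$g_k^l\le\exp\big((kl+L+1)d'(F(r)+o(1))\big).$$

Taking $l$ large proves (16).

By (5), $vP^m$ is obtained from $v$ by the inverse substitutions for all slopes below $r$. So the coefficient of $x^\alpha$ in $P^m$ is a sum over decompositions $\alpha=\sum_i k_i\gamma_i$ into distinct slopes below $r$. Each term has the form $\prod_i[t^{k_i}]f_{\gamma_i}^{n_i}$ with $n_i=O(|\alpha|^2)$.

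On the support of $P^m$ we have $\sum_ik_i\theta(\gamma_i)\le me$. The number of factors and the $k_i$ are therefore bounded, and there are polynomially many terms. By (16) and the binomial expansion, the coefficient is $O(\exp(\alpha_1(F(r)+2\varepsilon)))$. Hence $\tau^*\ge-F(r)$. ∎

**Proof of Theorem C.** Transposition exchanges the two coordinates, so we may assume $\theta(\beta)=1$. Put $\rho=e^{-dF(e/d)}$ and $b_n=(\beta_1+nd)\chi(M_{\beta+n\gamma})$.

By (15) and Proposition 3, the series $\sum b_nt^n$ is algebraic, and its radius of convergence is $\rho$. By [FS, Theorem VII.8],

$$b_n=\rho^{-n}n^\kappa\Big(\sum_{i=1}^jC_i\omega_i^n+o(1)\Big),$$

where $\kappa\in\mathbb Q$, $j\ge1$, the $C_i$ are nonzero, and the $\omega_i$ are distinct of modulus 1.

The Vandermonde matrix is invertible, so the sum has modulus at least some $c>0$ for one of any $j$ consecutive values of $n$. Inequality (14) gives $b_{n+1}\ge c'b_n$ for large $n$. Hence $b_n\asymp n^\kappa\rho^{-n}$. By Lemma 2 the series converges at $\rho$, so $\kappa<-1$. Take $E=\kappa-1$. ∎

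## 5. Varying the slope

Write $c_n\to c$ if every rational slope is eventually on the same side of $c_n$ as of $c$. The series then converge coefficientwise. Every sequence of cuts over a compact subset of $J$ has a convergent subsequence.

Every cut is a limit of rational cuts. So Lemma 2, Proposition 6, the continuity of $F$ and Fatou's lemma give $\tau^*(c)\ge-F(r)$ for every cut $c$ at $r\in J$.

**Lemma 7.** *Let $c_n\to c$ be cuts at $r_n\to r\in J$. Suppose $\tau_n\le-F(r_n)$ and $\tau_n\to\bar\tau\le-F(r)$. Then $\Phi_{c_n}(\tau_n,\cdot)\to\Phi_c(\bar\tau,\cdot)$ locally uniformly, together with all $s$-derivatives. If $\bar\tau<-F(r)$, the $\tau$-derivatives converge too.*

*Proof.* If $\bar\tau<-F(r)$, Lemma 2 gives uniformly geometric tails, and the assertion follows.

So let $\bar\tau=-F(r)$. A subscript $n$ refers to the cut $c_n$. We first show that $\mu_n(\tau_n)\to\mu(\bar\tau)$. Monotonicity and the first case give $\liminf\mu_n(\tau_n)\ge\mu(\bar\tau)$.

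Suppose that $\mu_n(\tau_n)\to y_1>\mu(\bar\tau)$ along a subsequence. Fix $y\in(\mu(\bar\tau),y_1)$. There are $\tau_n'\to\bar\tau$ with $\mu_n(\tau_n')=y$.

The series $Q_n$ is bounded and contains the terms $1$ and $v$. So $(\xi_n)_{ss}$ is uniformly bounded below for bounded $s$. For $0<\delta<1$, this gives

$$G_n(\tau_n',y+\delta)=O(\sqrt\delta).$$

Now let $\tau_0\le\tau\le\tau_n'$. By convexity, $|(\xi_n)_s|\ge\delta/C$ wherever $\xi_n(\tau,s)=y+\delta$. So (9) gives

$$|G_n(\tau,y+\delta)|\le C\sqrt\delta+C(\tau_n'-\tau)/\delta .$$

Let $n\to\infty$, then $\tau\uparrow\bar\tau$, then $\delta\downarrow0$. We obtain $G(\bar\tau,y)=0$ for all $y$ in an interval. But $G(\bar\tau,\cdot)$ is real analytic on $(\mu(\bar\tau),\infty)$, and it tends to $-\infty$ by (9) and (10). This contradiction proves $\mu_n(\tau_n)\to\mu(\bar\tau)$.

Fix $\tau<\bar\tau$, and let $s_n$ minimize $\xi_n(\tau_n,\cdot)$. For large $n$,

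$$0\le\xi_n(\tau_n,s_n)-\xi_n(\tau,s_n)\le\mu_n(\tau_n)-\mu_n(\tau).$$

The right side is small when $\tau$ is near $\bar\tau$ and $n$ is large. So the increments of $Q_n$ and $U_n$ from $\tau$ to $\tau_n$ are small at $s_n$. Since $PR=1+U$ and $R\ge1$ is increasing, the increment of $P_n$ is small too. By (∗), these increments are small locally uniformly in complex $s$. Combining this with the first case at $\tau$ proves the lemma. ∎

**Proof of Theorem A.** By Lemma 7, a limit of cusps of rational cuts is a cusp. So every cut $c$ at $r\in J$ has a cusp $(-F(r),\sigma(c))$, and (7) forces $\tau^*(c)=-F(r)$. With Lemmas 1 and 2, this proves parts 1 and 2, where $v_r=e^{\sigma(r^-)}$.

Part 3 follows from Proposition 3, because $e^{-F(r)}$ is a singular point of a function algebraic over $\mathbb Q(T)$. ∎

**Corollary 8.** *In Lemma 7, suppose $\tau_n<-F(r_n)$ and $\bar\tau=-F(r)$. Then $\xi_\tau+\eta_\tau\to\infty$ at $(\tau_n,s_n)$ for every bounded sequence $s_n$.*

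*Proof.* At $(\tau_n,\sigma(c))$, both $\xi_s$ and $\eta_s$ tend to 0. Apply (7), and then (∗). ∎

## 6. Proof of Theorem B

We follow one value of $\Phi_c$ as the cut moves. This produces concave functions that lie below $-F$ and almost touch it.

Use the fixed coordinates $p=(\log u,\log v)$, and put $\Omega_r=\{p:p_1+rp_2<-F(r)\}$. Crossing the slope $r=e/d$ is the map $p\mapsto p+\ell_\gamma(\tau)(r,-1)$. Both $\ell_\gamma$ and $\ell_\gamma'$ are nonnegative.

A *trajectory* assigns a point $p(c)\in\Omega_r$ to each cut $c$ in an interval, subject to the following conditions. Write

$$h=p_1+rp_2,\qquad a=(\xi_\tau,\eta_\tau),\qquad w=(\xi_s,\eta_s),$$

with the derivatives of $\Phi_c$ taken at $p(c)$. We require that $\Phi_c(p(c))$ is constant. We also require that, for cuts $c<c'$ at $r$ and $r'$,

$$p(c')-p(c)=\sum\ell_\gamma(h(e/d))\,(e/d,-1), \tag{17}$$

$$a(c')-a(c)=\sum\ell_\gamma'(h(e/d))\,w(e/d),\qquad w(r')-w(r)=-\int_r^{r'}a. \tag{18}$$

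The sums run over the primitive $\gamma=(d,e)$ with slope between $c$ and $c'$. By (17), the function $h$ is concave, $h'(r\pm)=p_2(r^\pm)$, and $h<-F$.

**Lemma 9.** *Let $c_0$ be a cut at $r_0\in J$. Every point of $\Omega_{r_0}$ at which $\xi_s<0<\eta_s$ lies on a trajectory defined over all of $J$.*

*Proof.* *Local existence.* A single rational slope is crossed using (12). The chain rule gives (18) for this crossing.

Now let $c$ be a cut at $r$ and let $p\in\Omega_r$. Since $F$ is continuous, there is $\delta>0$ with the following property. On a polydisc slightly larger than $\{|u|\le e^{p_1},\,|v|\le e^{p_2}\}$, we have $|u^dv^e|\le\exp(-dF(e/d)-d\delta)$ for all $e/d$ near $r$. By Lemma 2, $f_\gamma^d=1+O(e^{-d\delta})$ there.

Slopes near $r$, other than $r$ itself, have large $d$, and there are $O(d)$ of them for each $d$. So the substitutions (5), and their inverses, differ from the identity by a summable amount. The sum is arbitrarily small over a small punctured neighbourhood of $r$. By Cauchy's estimates, the same holds for their derivatives on a slightly smaller polydisc.

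The ordered composites therefore converge uniformly to holomorphic maps near the identity. Their Taylor series are the formal composites of §2, so they preserve the value of $\Phi$. Equations (17) and (18) follow from the chain rule for finite composites by passing to the limit.

*Continuation.* Suppose a maximal trajectory ends at $r_1\in J$ with $r_1>r_0$. By (17), $p_1$ increases. It is bounded above by the constant $\xi$, because $Q\ge1$. The decrease of $p_2$ is comparable to the increase of $p_1$. So $p$ has a limit at $r_1^-$.

By (18), $\xi_s$ decreases from its negative initial value, and hence $\xi_\tau$ decreases. Then $\eta_\tau=(\xi_\tau\eta_s-1)/\xi_s$ is bounded as well. By Corollary 8, the limit of $p$ lies in $\Omega_{r_1}$. Lemma 7 and local existence now extend the trajectory, a contradiction.

In the backward direction, $p_2\le\eta$ increases, $\eta_s>0$ increases, and $\eta_\tau$ decreases. Equation (7) bounds $\xi_\tau$, and the same argument applies. ∎

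For a cut $c_0$ at $r_0$ and small $\varepsilon>0$, take $\tau=-F(r_0)-\varepsilon$ and let $s$ minimize $\xi+\eta$. By (11), Lemma 9 applies at this point. Call a resulting trajectory an *$\varepsilon$-trajectory from $c_0$*.

Its initial point and its value of $\Phi$ are uniformly bounded, by Lemma 2. The monotonicity used above then bounds $p$ uniformly over each compact subinterval of $J$.

**Lipschitz continuity.** An $\varepsilon$-trajectory gives

$$-F(r)>h(r)\ge-F(r_0)-\varepsilon-C|r-r_0|.$$

Let $\varepsilon\to0$, and then exchange $r$ and $r_0$.

**One-sided derivatives.** Fix $r\in J$ and $c=r^+$. Let $r_n\downarrow r$ and $\varepsilon_n=(r_n-r)^2$. Consider $\varepsilon_n$-trajectories, all from $c$ or all from $r_n^-$. We claim that in both cases $h_n'\to\sigma(c)$ uniformly on $(r,r_n)$.

By Lemma 7, the constant values of $\Phi$ tend to $\Phi_c(-F(r),\sigma(c))$. Take any cuts $c_n$ between $c$ and $r_n^-$. Then $c_n\to c$, and the values of $h_n$ at these cuts tend to $-F(r)$. By Lemma 7 again, every limit point $s$ of the coordinates $p_2(c_n)$ satisfies

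$$\xi(-F(r),s)=\xi(-F(r),\sigma(c)).$$

Since $\sigma(c)$ is the unique minimizer of $\xi(-F(r),\cdot)$, we get $s=\sigma(c)$. This proves the claim.

The inequality $h_n<-F$ in the two cases gives

$$-F(r_n)\ge-F(r)+\sigma(c)(r_n-r)-o(r_n-r),$$

$$-F(r)\ge-F(r_n)-\sigma(c)(r_n-r)-o(r_n-r).$$

Thus $F'(r+)=-\sigma(r^+)$. In the same way, $F'(r-)=-\sigma(r^-)=-\log v_r$.

If $r$ is irrational, the two cuts coincide and $F$ is differentiable at $r$. If $r=e/d$, then (12) gives

$$F'(r+)-F'(r-)=\ell_\gamma(-F(r)).$$

This is positive, because $f_\gamma^d\ge1+d\chi(M_\gamma)t$ coefficientwise and $M_\gamma$ is nonempty. In particular, $F$ is concave on no interval.

**Failure of convexity.** Suppose $F$ is convex near $[r_0,r_1]$, where $r_0<r_1$ are irrational. Take an $\varepsilon$-trajectory from $r_0$. For $r_0<r\le r_1$, summing over the slopes in $(r_0,r]$ gives

$$F'(r+)-F'(r_0)\ \ge\ \sum\ell_\gamma(-F(e/d))\ \ge\ \sum\ell_\gamma(h(e/d))\ =\ h'(r_0)-h'(r+).$$

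So $(h+F)'\ge(h+F)'(r_0)$ on this interval. Both $(h+F)(r_0)$ and $(h+F)'(r_0)$ tend to 0 with $\varepsilon$. Hence $h(r_1)\to-F(r_1)$, and Corollary 8 shows that $a(r_1)$ is unbounded.

On the other hand, (18) and $\xi_\tau\ge1$ give $\xi_s(r_1)\le-(r_1-r_0)$. Since $\xi_\tau$ decreases along the trajectory and $\xi_s(r_1)\ge-r_1$, we also have $\xi_\tau(r_1)\le r_1/(r_1-r_0)$. Then (7) bounds $\eta_\tau(r_1)$ independently of $\varepsilon$. This contradiction completes the proof. ∎

## 7. Two examples

**Slope 1.** After rescaling $z$, write $P=1+y/z$ and $Q=Q_0(1+yz)$. Evaluating (1) at the zeros of $P$ and $Q$ gives

$$T=y^2(1-y^2)^{m(m-2)},\qquad f_{(1,1)}=(1-y^2)^{-m}.$$

The cusp occurs at $y=1/(m-1)$. This recovers Weist's value of $F(1)$. With $\lambda=1-(m-1)^{-2}$, Theorem B gives

$$F'(1-)=\log(m-1)+m\log\lambda,\qquad F'(1+)=\log(m-1)-m(m-1)\log\lambda .$$

For $m=3$ these are $\log(27/32)<0$ and $\log(8192/729)>0$. So $F$ has a strict local minimum at 1.

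**Slope 2 for $m=4$.** Rescale $z$ so that $Q=Q_0(1+z)$. The solution of (1) has

$$P=1+\frac{4y}{1+y}z^{-1}+yz^{-2},\qquad T=\frac{y(1-y)^{12}}{(1+y)^6}.$$

The cusp equations give $z=1$ and $7y^2+18y=1$. Thus $y=(2\sqrt{22}-9)/7$ and $e^{F(2)}=1/T\approx49.4247$. This agrees with the value found numerically in [CS].

## References

- [CS] C. Córdova, S.-H. Shao, *Asymptotics of ground state degeneracies in quiver quantum mechanics*, arXiv:1503.03178.
- [D] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).
- [FS] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
- [K] A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- [Ka] N. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).
- [KS] M. Kontsevich, Y. Soibelman, *Analyticity and resurgence in wall-crossing formulas*, arXiv:2005.10651.
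- [M] T. Mainiero, *Algebraicity and asymptotics: an explosion of BPS indices from algebraic generating series*, arXiv:1606.02693.
- [N] K. Nagao, *Donaldson–Thomas theory and cluster algebras*, Duke Math. J. 162 (2013).
- [O] S. Okada, *On Douglas' conjecture for m-Kronecker quivers*, arXiv:2611.04862.
- [R1] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).
- [R2] M. Reineke, *Poisson automorphisms and quiver moduli*, J. Inst. Math. Jussieu 9 (2010).
- [W1] T. Weist, *Tree modules of the generalized Kronecker quiver*, arXiv preprint, January 2009.
- [W2] T. Weist, *Localization in quiver moduli spaces*, Represent. Theory 17 (2013), 382–425.
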